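\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Dense representations of Fuchsian groups]
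{Dense Representations of Fuchsian Groups\\ via Surface Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Larsen--Lubotzky estimates for the dimension of
the variety of Zariski-dense homomorphisms from a Fuchsian group to $\SU(n)$,
or to a split or compact simple real algebraic group. In the compact case we
remove their hypothesis of $\SO(3)$-density.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a cocompact oriented Fuchsian group. It has generators
$x_1,\dots,x_m$, $y_1,\dots,y_g$, $z_1,\dots,z_g$ and defining relations
\begin{equation}\label{presentation}
x_1^{d_1}=\cdots=x_m^{d_m}=x_1\cdots x_m[y_1,z_1]\cdots[y_g,z_g]=1,
\end{equation}
where $x_j$ has order $d_j\ge 2$, and
$$\chi(\Gamma):=2-2g-\sum_{j=1}^m(1-d_j^{-1})<0.$$
For a real algebraic group $G$, write $X_{\Gamma,G}$ for the affine
$\bbR$-scheme $\Hom(\Gamma,G)$. Call a homomorphism $\Gamma\to G(\bbR)$
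\emph{dense} if its image is Zariski-dense in $G$, and write
$X^{\epi}_{\Gamma,G}$ for the Zariski closure of the set of dense homomorphisms.

Our purpose is to give simple proofs of the following three theorems.

\begin{thm}\label{t:su}
Let $\Gamma$ be a Fuchsian group. For $n\ge 2$,
$$\dim X^{\epi}_{\Gamma,\SU(n)}=(1-\chi(\Gamma))\dim\SU(n)+O_\Gamma(1).$$
\end{thm}

\begin{thm}\label{t:split}
Let $\Gamma$ be a Fuchsian group. If $G$ is a split simple real algebraic group, then
$$\dim X^{\epi}_{\Gamma,G}=(1-\chi(\Gamma))\dim G+O_\Gamma(\rank G).$$
\end{thm}

\begin{thm}\label{t:compact}
Let $\Gamma$ be a Fuchsian group. If $G$ is a compact simple real algebraic group, then
$$\dim X^{\epi}_{\Gamma,G}=(1-\chi(\Gamma))\dim G+O_\Gamma(\rank G).$$
\end{thm}

These are the main results of Larsen and Lubotzky \cite[Theorems 1.2--1.4]{LL},
with one improvement. In Theorem~\ref{t:compact} they assume that $\Gamma$ is
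\emph{$\SO(3)$-dense}, i.e., that it has a dense homomorphism to $\SO(3)$
preserving the orders of the $x_j$. This excludes six triangle groups, and their
proof uses it in type C. We do not need it.

Like \cite{LL}, we start from Weil's deformation theory \cite{Weil}. The
problem is then to produce dense homomorphisms under which torsion elements
have small trace. Our solution has two ingredients. The first is a density
criterion. A proper reductive subgroup of $G$ fixes a vector in some non-trivial
irreducible representation, and if such a vector survives all deformations, one
differentiation shows that $H^1(\Gamma,\g/\h)=0$ for a proper subalgebra $\h$
of the Lie algebra $\g$ of $G$. This can be ruled out by computing traces. The
second ingredient is a representation to deform, which we induce from a normal
surface subgroup. On it, all non-trivial torsion elements have trace zero.

The proofs in \cite{LL} use considerably more. Their starting representations
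come from the Liebeck--Shalev theorem on alternating quotients of $\Gamma$ with
prescribed cycle types \cite{LS1}, which rests on character estimates for
symmetric groups, and from the theorems of Kostant and Dynkin on the principal
$\SL_2$. To prove density, they show that $G$ has finitely many classes of maximal
subgroups, bound the dimensions of these subgroups, and count homomorphisms into
them with the help of Lawther's centralizer estimates. None of this is used here.
The later density arguments of Larsen, Lubotzky, and Marion \cite{LLM1,LLM2}
for triangle groups, and of Kishore \cite{Ki} for $\SO(p,q)$, also go through
maximal subgroups. A different method, based on characters of finite groups of
Lie type, gives dimension estimates over algebraically closed fields under various
restrictions on $\Gamma$ \cite{LS2,LST,LTT}.

Several steps are borrowed. The Cauchy--Schwarz bound in \S\ref{s:upper} and
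the passage from $\SO(n)$ to $\SU(n)$ are from \cite{LL}. Deforming through a
chain of subgroups, or from a product of two orthogonal groups, is done in
\cite{LL,LLM1,LLM2,Ki}, and compactness of Grassmannians is used in \cite{LL,Ki}
much as it is here. Our criterion extends a remark in \cite[\S4]{LL} on the case
where $\g$ is irreducible, and is akin to the results of Kim and Pansu \cite{KP}
for surface groups of large genus. Detecting subgroups by invariant vectors is
classical (see \cite{Ao} for an application to generic density). Differentiating
a class which survives deformation is a standard device, familiar from
\cite{GL}, and our treatment of induced modules follows Clifford and Mackey.

We prove the upper bounds in \S\ref{s:upper} and the density criterion in
\S\ref{s:density}. Theorem~\ref{t:su} is proved in \S\ref{s:surface}, and the
other two theorems in \S\ref{s:classical}.

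Throughout, Fuchsian groups are cocompact and oriented, and $G$ is a
Zariski-connected, absolutely almost simple real algebraic group. As in
\cite{LL,LLM1}, such a group is \emph{simple} if it is adjoint. A \emph{module}
is a finite-dimensional real representation. Topological terms refer to the real
topology unless Zariski is named; for subgroups of a compact group the two
notions of density agree. Implicit constants, and the meaning of ``large'',
depend only on $\Gamma$. We put $\dim\emptyset=-1$. Any finite set of groups $G$
is then absorbed by the error terms, so \emph{only classical groups of large rank
need be considered}.

\section{Cocycles and Upper Bounds}\label{s:upper}

For a $\Gamma$-module $V$, define
$$e(V):=-\chi(\Gamma)\dim V+\sum_{j=1}^m
\Bigl(\frac{\dim V}{d_j}-\dim V^{\langle x_j\rangle}\Bigr).$$
Computing fixed spaces by averaging traces, we get
\begin{equation}\label{e:trace}
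e(V)=-\chi(\Gamma)\dim V-\sum_{j=1}^m\frac1{d_j}\sum_{k=1}^{d_j-1}\tr(x_j^k\mid V).
\end{equation}
In particular, $e$ is additive in exact sequences. Let $\tau(V)$ be the maximum
of $|\tr(x\mid V)|$ over the torsion elements $x\ne1$ of $\Gamma$, or $0$ if
there are none. Then
\begin{equation}\label{e:tau}
|e(V)+\chi(\Gamma)\dim V|\le m\tau(V).
\end{equation}
Torsion elements fall into finitely many conjugacy classes, and each has finitely
many possible traces in a given dimension. Hence $\tau$ is unchanged by small
deformations of $V$.

A homomorphism $\rho\colon\Gamma\to G(\bbR)$ makes $\g$ a $\Gamma$-module, which
is self-dual by the Killing form. We use three facts due to Weil \cite{Weil}.
\begin{enumerate}
\item[(W1)] The Zariski tangent space of $X_{\Gamma,G}$ at $\rho$ is
$Z^1(\Gamma,\g)$. A path through $\rho$ has tangent vector
$\gamma\mapsto\dot\rho(\gamma)\rho(\gamma)^{-1}$.
\item[(W2)] For every $\Gamma$-module $V$,
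$$\dim Z^1(\Gamma,V)=\dim V+e(V)+\dim(V^*)^\Gamma.$$
In particular, $\dim H^1(\Gamma,V)\ge e(V)$.
\item[(W3)] If $\g^\Gamma=0$, then $X_{\Gamma,G}$ is non-singular at $\rho$.
Thus $X_{\Gamma,G}(\bbR)$ is a manifold near $\rho$, with tangent space
$Z^1(\Gamma,\g)$ of dimension $\dim G+e(\g)$.
\end{enumerate}

The upper bounds in all three theorems are contained in the next proposition.

\begin{prop}\label{p:upper}
Let $G$ be of classical type, and let $n$ be the dimension of the natural
representation of $\g\otimes\bbC$. Then
$$\dim X^{\epi}_{\Gamma,G}\le(1-\chi(\Gamma))\dim G+
\begin{cases}m&\text{in type A,}\\ mn&\text{in types B, C, D.}\end{cases}$$
\end{prop}

\begin{proof}
Each irreducible component of $X^{\epi}_{\Gamma,G}$ contains a dense $\rho$. For
this $\rho$ we have $\g^\Gamma=0$, so the component has dimension at most
$\dim G+e(\g)$. It remains to bound
$\delta_j:=\dim\g/d_j-\dim\g^{\langle x_j\rangle}$.

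The automorphism $\Ad\rho(x_j)$ is induced by a matrix in $\SL_n(\bbC)$,
$\SO_n(\bbC)$, or $\Sp_n(\bbC)$ whose $d_j$th power is scalar. This matrix is
diagonalizable with at most $d_j$ distinct eigenvalues. If their multiplicities
are $a_i$, its centralizer in $M_n(\bbC)$ has dimension $c=\sum a_i^2\ge n^2/d_j$.
In type A we have $\dim\g^{\langle x_j\rangle}=c-1$, so $\delta_j\le1$. In the
other types, $\g\otimes\bbC$ is one of the summands of
$M_n(\bbC)\cong S^2\bbC^n\oplus\wedge^2\bbC^n$. A basis of eigenvectors shows that
the dimensions of the fixed spaces in the two summands differ by at most $n$. Thus
$\dim\g^{\langle x_j\rangle}\ge(c-n)/2$. As $\dim\g\le(n^2+n)/2$, this gives
$\delta_j\le n$.
\end{proof}

\section{An Infinitesimal Density Criterion}\label{s:density}

\begin{defn}\label{d:good}
A homomorphism $\rho\colon\Gamma\to G(\bbR)$ is \emph{good} if
\begin{enumerate}
\item[(a)] the Killing form is non-degenerate on every $\Gamma$-submodule of $\g$;
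\item[(b)] $\g^\Gamma=0$;
\item[(c)] $e(\g/\h)>0$ for every $\Gamma$-invariant subalgebra $\h\ne\g$,
including $\h=0$.
\end{enumerate}
\end{defn}

Condition (a) is automatic if $G$ is compact. We shall show that good
homomorphisms deform to dense ones.

\begin{lem}\label{l:open}
The good homomorphisms form an open subset of $X_{\Gamma,G}(\bbR)$.
\end{lem}

\begin{proof}
Suppose $\rho_k\to\rho$ and no $\rho_k$ is good. Each failure is witnessed by a
$\rho_k$-invariant subspace $W_k\subset\g$: a degenerate subspace, a line of fixed
vectors, or a proper subalgebra with $e(\g/W_k)\le0$. After passing to a
subsequence, the $W_k$ are of the same kind and dimension, and converge in the
Grassmannian. Their limit is a witness of the same kind for $\rho$; in the third
case this follows from (\ref{e:trace}) and the continuity of traces.
\end{proof}

\begin{lem}\label{l:vector}
If $\rho$ satisfies \textup{(a)}, then every algebraic representation of $G$ is a
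semisimple $\Gamma$-module. If, moreover, $\rho$ is not dense, then $\rho(\Gamma)$
fixes a non-zero vector in some non-trivial irreducible representation of $G$.
\end{lem}

\begin{proof}
Let $H$ be the Zariski closure of $\rho(\Gamma)$. Taking orthogonal complements,
we see that $\g$ is a semisimple $H$-module. The unipotent radical of $H$
therefore acts trivially on $\g$, and so is trivial. Thus $H$ is reductive, which
gives the first claim.

The quotient of an affine algebraic group by a reductive subgroup is affine
\cite{Ri}. If $H\ne G$, then $\dim G/H>0$, so $\bbR[G]$ contains a non-constant
$H$-invariant function. Decompose $\bbR[G]$ into irreducible $G$-modules, and
take a non-zero component of this function in a non-trivial summand. (For
compact $G$, this is just the Peter--Weyl theorem for $G/H$.)
\end{proof}

\begin{thm}\label{t:density}
Every good homomorphism $\rho_0\colon\Gamma\to G(\bbR)$ is a limit of dense
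homomorphisms. Moreover, with $\Gamma$ acting on $\g$ through $\rho_0$,
$$\dim X^{\epi}_{\Gamma,G}\ge(1-\chi(\Gamma))\dim G-m\tau(\g).$$
\end{thm}

\begin{proof}
By (W3) and Lemma~\ref{l:open}, $\rho_0$ has an open neighborhood $U$ which
consists of good homomorphisms and is a manifold of dimension $\dim G+e(\g)$.
It suffices to show that the dense homomorphisms form a dense subset of $U$.
Indeed, $X^{\epi}_{\Gamma,G}(\bbR)$ then contains $U$, and (\ref{e:tau}) gives the
inequality.

For each of the countably many non-trivial irreducible representations $E$ of
$G$, consider the closed subset
$$U_E:=\{\rho\in U\mid E^{\rho(\Gamma)}\ne0\}$$
of $U$. By Lemma~\ref{l:vector} and Baire's theorem, we need only show that $U_E$
has empty interior.

Suppose not, and choose $\rho$ in the interior with $\dim E^{\rho(\Gamma)}$
minimal. By semicontinuity, this dimension is constant near $\rho$, so the fixed
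spaces form a smooth vector bundle there. Fix $0\ne v\in E^{\rho(\Gamma)}$, and let
$\Gamma$ act through $\rho$. By (W3), every $u\in Z^1(\Gamma,\g)$ is tangent to a
path $\rho_t$ in $U$ through $\rho$. Extend $v$ to a smooth path $v_t$ satisfying
$\rho_t(\gamma)v_t=v_t$ for all $\gamma\in\Gamma$. Differentiating gives
$$u(\gamma)v=\dot v-\rho(\gamma)\dot v.$$
In other words, the $\Gamma$-map $\g\to E$, $Y\mapsto Yv$, induces zero on $H^1$.

The kernel $\h$ of this map is a $\Gamma$-invariant subalgebra, and $\h\ne\g$
since $G$ does not fix $v$. As $\g$ and $E$ are semisimple $\Gamma$-modules, the
surjection $\g\to\g/\h$ and the injection $\g/\h\to E$ both split. So in
$$H^1(\Gamma,\g)\longrightarrow H^1(\Gamma,\g/\h)\longrightarrow H^1(\Gamma,E)$$
the first map is surjective, the second is injective, and the composite is zero.
Hence $H^1(\Gamma,\g/\h)=0$. By (W2), this contradicts (c).
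\end{proof}

In every application but the last, goodness comes from the following test.

\begin{lem}\label{l:test}
Suppose that, under $\rho$, the module $\g$ is a direct sum of non-trivial
irreducible $\Gamma$-modules $W_i$ with
$$m\tau(W_i)<|\chi(\Gamma)|\dim W_i.$$
If $G$ is compact, or if the $W_i$ have distinct dimensions, then $\rho$ is good.
\end{lem}

\begin{proof}
Condition (b) is clear. By (\ref{e:tau}) each $e(W_i)$ is positive, so (c) follows
by additivity. If the $W_i$ have distinct dimensions, none is dual to another, so
they are mutually orthogonal and each is non-degenerate. Every submodule is then a
sum of some of them, which gives (a).
\end{proof}

\section{The Surface Subgroup Method}\label{s:surface}

By Selberg's lemma, $\Gamma$ has a torsion-free normal subgroup $\Pi$ of finite
index $N$, which we fix. It is a surface group of genus at least $2$. Recall that
for odd $a\ge3$, the group $\SO(a)$ is simple and all its automorphisms are inner.

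\begin{lem}\label{l:sigma}
For large odd $a$, there is a dense homomorphism $\sigma\colon\Pi\to\SO(a)$ which
does not extend to a homomorphism $\Delta\to\SO(a)$ for any subgroup
$\Pi\subsetneq\Delta\subset\Gamma$.
\end{lem}

\begin{proof}
In the presentation (\ref{presentation}) of $\Pi$, send $y_1$ to the permutation
matrix of an $a$-cycle, $y_2$ to $\diag(1,-1,\dots,-1)$, and the other generators
to $1$. Only scalars commute with both matrices, so $\so(a)^\Pi=0$. Since $\Pi$ has
no torsion, Lemma~\ref{l:test} and Theorem~\ref{t:density}, applied to $\Pi$, give
$$\dim X^{\epi}_{\Pi,\SO(a)}\ge(1+|\chi(\Pi)|)\dim\SO(a).$$
Each of the finitely many groups $\Delta$ is Fuchsian, with
$\chi(\Delta)=\chi(\Pi)/[\Delta:\Pi]$. By Proposition~\ref{p:upper},
$$\dim X^{\epi}_{\Delta,\SO(a)}\le\bigl(1+\tfrac12|\chi(\Pi)|\bigr)\dim\SO(a)+O(a).$$
An extension of a dense homomorphism is dense. So if every dense $\sigma$ extended,
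$X^{\epi}_{\Pi,\SO(a)}$ would be covered by the Zariski closures of the images of
the $X^{\epi}_{\Delta,\SO(a)}$ under restriction. For large $a$, their dimensions
are too small.
\end{proof}

The formula $\frac12(\tr(x)^2\pm\tr(x^2))$ for traces on symmetric and exterior
squares shows that, for every $\Gamma$-module $V$,
\begin{equation}\label{e:square}
\tau(S^2V),\ \tau(\wedge^2V)\le\tfrac12\bigl(\tau(V)^2+\dim V\bigr).
\end{equation}
If $V$ is the natural module of $\SO(n)$, $n\ge5$, then $V$, $\wedge^2V$, and the
space $S_0^2V$ of traceless symmetric matrices are absolutely irreducible.

\begin{prop}\label{p:so}
For large $n$, there is a dense homomorphism $\Gamma\to\SO(n)$ whose natural
module $V$ satisfies $\tau(V)\le2N$.
\end{prop}

\begin{proof}
Write $n=aN+r$ with $a$ odd and $1\le r\le2N$. We first treat $r=1$. Take
$\sigma$ as in Lemma~\ref{l:sigma}, and let $\gamma_1,\dots,\gamma_N$ represent
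$\Gamma/\Pi$. The $\Gamma$-module induced from $\sigma$ is an orthogonal
representation $V_1\oplus\cdots\oplus V_N$. The group $\Gamma/\Pi$ permutes the
summands simply transitively, and $\Pi$ acts on $V_i\cong\bbR^a$ by
$\sigma_i(\pi)=\sigma(\gamma_i^{-1}\pi\gamma_i)$.

We claim that $(\sigma_1,\dots,\sigma_N)$ has dense image in $\SO(a)^N$. By
Goursat's lemma, the alternative is that $\sigma_i$ and $\sigma_j$ differ by an
automorphism of $\SO(a)$, necessarily inner, for some $i\ne j$. Let $\Delta$ be the
group of all $\gamma\in\Gamma$ for which there exists $s_\gamma\in\SO(a)$ with
$$\sigma(\gamma\pi\gamma^{-1})=s_\gamma\sigma(\pi)s_\gamma^{-1}
\quad\text{for all }\pi\in\Pi.$$
Since $\sigma(\Pi)$ has trivial centralizer, $s_\gamma$ is unique, and so
$\gamma\mapsto s_\gamma$ is a homomorphism extending $\sigma$. Hence $\Delta=\Pi$.
But if $\sigma_i$ and $\sigma_j$ are conjugate, then
$\gamma_i^{-1}\gamma_j\in\Delta$, so $i=j$. This proves the claim.

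Let $V_0$ be the determinant of the induced module; $\Pi$ acts trivially on it. The
module $V=V_0\oplus V_1\oplus\cdots\oplus V_N$ defines
$\rho_0\colon\Gamma\to\SO(aN+1)$. A torsion element $x\ne1$ lies outside $\Pi$, so
it moves every $V_i$ with $i\ge1$. Thus $\tau(V)\le1$. Now
$$\so(aN+1)=\wedge^2V=\bigoplus_{1\le i\le N}\wedge^2V_i\ \oplus
\bigoplus_{0\le i<j\le N}V_i\otimes V_j.$$
By the claim, these blocks are non-trivial, irreducible, and pairwise
non-isomorphic as $\Pi$-modules. Every $\Gamma$-submodule $W$ is therefore a sum
of blocks. The element $x$ permutes the blocks, and it preserves only those
$V_i\otimes V_j$, $1\le i<j$, whose two factors it interchanges. Such a block has
dimension $a^2$, and the trace of $x$ on it is $-\tr(x^2\mid V_i)$, which is at
most $a$ in absolute value. Hence
$$\tau(W)\le\frac{\dim W}{a}.$$
As $a$ is large, $\rho_0$ is good by Lemma~\ref{l:test}. By
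Theorem~\ref{t:density}, there is a dense homomorphism close enough to $\rho_0$ to
have the same value of $\tau(V)$.

We now increase the dimension one step at a time. Suppose that
$\Gamma\to\SO(k)$ is dense, that $k$ is large, and that its natural module $V$ has
$\tau(V)\le2N$. Compose it with $\SO(k)\subset\SO(k+1)$. Then
$\so(k+1)=\wedge^2V\oplus V$, and by (\ref{e:square}) both irreducible summands
satisfy $\tau(W)/\dim W=O(1/k)$. So the composite is good, and there is a dense
homomorphism $\Gamma\to\SO(k+1)$ near it. The value of $\tau$ on the natural module
has grown by at most $1$. After $r-1$ steps we reach $\SO(n)$, with
$\tau\le r\le2N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:su}]
Let $n$ be large, and compose the homomorphism of Proposition~\ref{p:so} with
$\SO(n)\subset\SU(n)$. Then
\begin{equation}\label{e:typeA}
\su(n)\cong\wedge^2V\oplus S_0^2V.
\end{equation}
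By (\ref{e:square}), both irreducible summands satisfy $\tau(W)/\dim W=O(1/n)$, so
the composite is good. Since $\su(n)\oplus\bbR\cong V\otimes V$, we have
$\tau(\su(n))\le4N^2+1$. Theorem~\ref{t:density} and Proposition~\ref{p:upper} now
give
$$-m(4N^2+1)\le\dim X^{\epi}_{\Gamma,\SU(n)}-(1-\chi(\Gamma))\dim\SU(n)\le m,$$
as required.
\end{proof}

\section{Split and Compact Groups}\label{s:classical}

The other classical groups are also reached from Proposition~\ref{p:so}. For the
compact symplectic groups we need the following substitute for $\SO(3)$-density.

\begin{lem}\label{l:so3}
Every Fuchsian group has a homomorphism to $\SO(3)$ which fixes no non-zero vector
of $\bbR^3$.
\end{lem}

\begin{proof}
If $g\ge1$, send $y_1$ and $z_1$ to half-turns about perpendicular axes, which
commute, and send the other generators to $1$.

If $g=0$, then $m\ge3$. The angles $\theta_j=\pi\lfloor d_j/2\rfloor/d_j$,
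$j=1,2,3$, lie in $[\pi/3,\pi/2]$, so they are the sides of a non-degenerate
spherical triangle. Thus $\bbR^3$ has a basis $v_1,v_2,v_3$ in which $v_j$ and
$v_{j+1}$ make the angle $\theta_j$, with indices taken modulo $3$. Let $r_j$ be the
reflection in $v_j^\perp$. Send $x_j$ to $r_jr_{j+1}$ for $j\le3$, and to $1$ for
$j>3$. As $r_jr_{j+1}$ is a rotation through $2\theta_j$, the relations
(\ref{presentation}) hold. A fixed vector is orthogonal to every $v_j$, and so is
zero.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:split} and \ref{t:compact}]
By Proposition~\ref{p:upper} and Theorem~\ref{t:density}, it suffices to find a
good homomorphism with $\tau(\g)=O(\rank G)$ for each split or compact adjoint
classical group $G$ of large rank. Both requirements involve only the action on
$\g$, so we may instead map $\Gamma$ to a covering group of $G$. Let
$\rho\colon\Gamma\to\SO(n)$ and $V$ be as in Proposition~\ref{p:so}.

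\smallskip
\emph{Type A.} Compose $\rho$ with the inclusion of $\SO(n)$ in $\SU(n)$ or
$\SL_n$. In both cases $\g$ is the module (\ref{e:typeA}). Its summands have
distinct dimensions, so Lemma~\ref{l:test} applies.

\smallskip
\emph{Types B and D.} In the compact case, use $\rho$ itself, with
$\g=\wedge^2V$. In the split case, let $\rho'\colon\Gamma\to\SO(n+1)$ and $V'$
also be as in Proposition~\ref{p:so}. The image of $(\rho,\rho')$ is dense in
$\SO(n)\times\SO(n+1)$, because the factors have non-isomorphic simple Lie algebras.
Therefore
$$\so(n,n+1)=\wedge^2V\oplus\wedge^2V'\oplus(V\otimes V')$$
is a sum of irreducible $\Gamma$-modules. They have distinct dimensions of order
$n^2$, and each has $\tau=O(n)$. Lemma~\ref{l:test} thus settles type B. It also
follows, by Theorem~\ref{t:density}, that there is a dense homomorphism
$\Gamma\to\SO(n,n+1)$ whose natural module $V''$ has $\tau(V'')\le4N$. Compose it
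with the inclusion in $\SO(n+1,n+1)$. Then $\g=\wedge^2V''\oplus V''$, and
(\ref{e:square}) and Lemma~\ref{l:test} settle type D.

\smallskip
\emph{Type C.} In the compact case, let $S=\SO(3)$, and let
$\beta\colon\Gamma\to S(\bbR)$ be given by Lemma~\ref{l:so3}. In the split case,
let $S=\PGL_2$, and let $\beta$ embed $\Gamma$ as a lattice, so that $\beta$ is
dense. In both cases the Lie algebra $\s$ of $S$ is a semisimple $\Gamma$-module
without invariants, and in the split case it is irreducible.

The tensor product homomorphisms $\SO(n)\times\Sp(1)\to\Sp(n)$ and
$\SO(n)\times\SL_2\to\Sp_{2n}$ descend to a homomorphism $\SO(n)\times S\to G$,
where $G$ is the adjoint group of type $C_n$. Compose it with $(\rho,\beta)$. Then
$$\g=M\oplus(1\otimes\s),\qquad
M:=(\wedge^2V\otimes1)\oplus(S_0^2V\otimes\s),$$
and $\tau(\g)=O(n)$.

The Lie algebra of the Zariski closure of the image of $(\rho,\beta)$ projects onto
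$\so(n)$, and so meets $\so(n)$ in an ideal of codimension at most $3$. Hence this
closure contains $\SO(n)\times1$. It follows that $M$ is a direct sum of the
irreducible $\Gamma$-modules $\wedge^2V$ and $S_0^2V\otimes\s'$, where $\s'$ runs
over the irreducible summands of $\s$. This proves condition (b) of
Definition~\ref{d:good}. In the split case $\g$ has three irreducible summands, of
distinct dimensions, so (a) holds as in Lemma~\ref{l:test}.

To check (c), let $\h\ne\g$ be an invariant subalgebra. For $0\ne P\in S_0^2V$ and
$Y,Z\in\s$,
$$[P\otimes Y,P\otimes Z]=P^2\otimes[Y,Z]\equiv
\frac{\tr P^2}{n}\,\bigl(1\otimes[Y,Z]\bigr)\pmod M.$$
Since $\tr P^2>0$, the subspace $M$ generates $\g$, and so $M\not\subset\h$. Thus
at least one composition factor of $\g/\h$ comes from $M$. By (\ref{e:tau}) and
(\ref{e:square}), each such factor has $e\ge|\chi(\Gamma)|n^2/2-O(n)$. The
remaining factors have total dimension at most $3$ and contribute $O(1)$. Hence
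$e(\g/\h)>0$ for large $n$.
\end{proof}

\end{document}
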